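\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{rem1}{Remark 1}
\newtheorem*{rem2}{Remark 2}
\numberwithin{equation}{section}

\begin{document}

\title{Poly-freeness of Artin groups and divisibility of labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which odd Artin groups are poly-free, and more generally which Artin groups with no label congruent to $2$ modulo $4$ are. The condition is that every full subgraph with at least two vertices can be cut in two along edges whose labels have a common divisor greater than $1$. This condition is necessary for every Artin group. We also prove that a large class of two-dimensional Artin groups is virtually normally poly-free. It contains all those without a $(2,3,n)$ triangle, as well as the triangle groups $(2,3,n)$ with $n\geq 9$.
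\end{abstract}

\maketitle

\section*{Introduction}

A group is \emph{poly-free} if it has a finite subnormal series whose quotients are free groups, of any rank. It is \emph{normally poly-free} if the terms can be chosen normal in the whole group. Most results on poly-freeness of Artin groups assume that the labels are even. Blasco-Garc\'ia, Mart\'inez-P\'erez and Paris proved it for even Artin groups of FC-type \cite{BMP19}, and Blasco-Garc\'ia for large even Artin groups and even triangles \cite{BG20}. Wu reproved the first result and reduced the even case to cliques \cite[Theorem A]{Wu19}. Odd labels behave differently: Wu and Ye showed that a triangle Artin group with pairwise coprime labels is not poly-free \cite[Theorem 1.7]{WY23}.

Our first theorem identifies the condition that takes the place of evenness. A \emph{cut} of a labelled graph is a partition of its vertices into two nonempty parts. It is \emph{divisible by $d$} if $d$ divides the label of every edge joining the two parts.

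\begin{thmA}
Let $\Gamma$ be a labelled finite simplicial graph and $A_\Gamma$ its Artin group.
\begin{enumerate}
\item If $A_\Gamma$ is locally indicable, then every full subgraph of $\Gamma$ with at least two vertices has a cut divisible by some $d\geq 2$.
\item If every full subgraph of $\Gamma$ with at least two vertices has a cut divisible by some $d\geq 3$, then $A_\Gamma$ is poly-free.
\end{enumerate}
In particular, if no label is congruent to $2$ modulo $4$, then poly-freeness, local indicability and the condition on cuts in (1) are equivalent.
\end{thmA}

\begin{rem1}
Thus $A_\Gamma$ is poly-free whenever its labels have a common divisor $d\geq3$, with no restriction on the graph. An odd triangle Artin group is poly-free exactly when its labels are not pairwise coprime. The $4$-cycle with labels $3,5,7,11$ shows that the reduction to cliques fails without evenness.
\end{rem1}

Bestvina asked whether all Artin groups are virtually poly-free (\cite[Question 2]{Be99} and the discussion after it). Jankiewicz and Schreve \cite{JS23} and Wu and Ye \cite{WY23} proved this for certain two-dimensional Artin groups, using splittings as graphs of free groups. Among the hyperbolic triangles this left open the labels $(2,3,n)$ with $n\geq7$ odd, for which no such splitting exists \cite[Theorems 1.3 and 1.6]{WY23}. Theorem A depends on a virtual result, which we prove without splittings. Call $\Gamma$ \emph{admissible} if
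\begin{itemize}
\item[(i)] no triangle has labels $(2,2,n)$, and none has labels $(2,3,n)$ with $n\leq 8$;
\item[(ii)] if a cycle lies in a clique and has all its labels in $\{2,3\}$, then all its labels are $3$.
\end{itemize}

\begin{thmB}
If $\Gamma$ is admissible, then $A_\Gamma$ is virtually normally poly-free, and its pure subgroup is poly-free. This applies to every two-dimensional Artin group without a $(2,3,n)$ triangle, and to the triangle Artin groups $(2,3,n)$ with $n\geq 9$.
\end{thmB}

By \cite[Theorems A and 1.1(1)]{BKW19}, these groups satisfy the Farrell--Jones Conjecture with finite wreath products and coefficients in additive categories.

For Theorem B we map $A_\Gamma$ to $R\rtimes W$, where $W$ is the Coxeter group and $R$ is a right-angled Artin group with one generator for each reflection. This refines a homomorphism of Tits \cite{Ti66}, in which $R$ is abelian. We show that the kernel is free by an ordering argument in the spirit of Bestvina--Brady Morse theory \cite{BB97}. For Theorem A we use Squier's generalized Burau representation \cite{Sq88} near a root of unity. It lets us descend, through infinite cyclic quotients, into congruence subgroups of $W$.

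Finally, Wu's reduction to cliques has a version for arbitrary labels. The \emph{odd components} of $\Gamma$ are the components left after deleting all edges with even label. A \emph{block} is a full subgraph on a union of odd components, any two of which are joined by an edge. The blocks of an even graph are its cliques.

\begin{thmC}
The group $A_\Gamma$ is poly-free if and only if $A_T$ is poly-free for every block $T$, and likewise for normal poly-freeness and the virtual versions. The equivalence in Theorem A holds whenever every block is a join, along edges labelled $2$, of single edges and of graphs with no label congruent to $2$ modulo $4$. This class contains the even Artin groups of FC-type.
\end{thmC}

\begin{rem2}
We do not prove that the condition in Theorem A(1) is sufficient in general. The missing case is that of cuts whose labels have greatest common divisor exactly $2$. Nor does Theorem B cover all two-dimensional Artin groups. The only hyperbolic triangle covered neither by it nor by \cite{WY23} is $(2,3,7)$.
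\end{rem2}

\section{Basics about Artin groups}

Let $\Gamma$ have vertex set $S$ and labels $m_{st}\geq2$, and put $m_{st}=\infty$ for distinct non-adjacent vertices. The Artin group $A=A_\Gamma$ is generated by $S$, with a relation $sts\cdots=tst\cdots$ between words of length $m_{st}$ for each edge. Adding the relations $s^2=1$ gives the Coxeter group $W$. We write $g\mapsto\bar g$ for the projection, whose kernel is the \emph{pure subgroup} $P$. The group $A$ is \emph{two-dimensional} if no three vertices generate a finite subgroup of $W$.

The Artin group of a full subgraph embeds in $A$ \cite{Va83}. Let $\chi\colon A\to\BZ$ send every generator to $1$. For an edge $e$, the kernel of $\chi$ on $A_e$ is free of finite rank \cite[Lemma 3.4 and Remark 3.5]{Wu19}. Poly-freeness passes to subgroups and extensions, and implies local indicability. Normal poly-freeness passes to subgroups, finite products, and extensions with free kernel.

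We refer to \cite[Chapter 4]{BjB05} for root systems. Put $c_{st}=\cos(\pi/m_{st})$. The group $W$ acts on the space with basis $(\alpha_s)_{s\in S}$, preserving the form given by $B(\alpha_s,\alpha_s)=1$ and $B(\alpha_s,\alpha_t)=-c_{st}$. We identify reflections with their \emph{walls} in the Davis complex. Two distinct walls \emph{cross} if their product has finite order. This happens exactly when their roots satisfy $|B(\beta,\gamma)|<1$.

Let $\CO$ be the ring of integers of a cyclotomic field containing every $e^{i\pi/m_{st}}$, and let $V=\bigoplus_s\CO\alpha_s$. Then $W$ preserves $V$, and $2B$ takes values in $\CO$ on $V$. For a nonzero ideal $\fa$, let $W(\fa)$ be the kernel of the action on the finite group $V/\fa V$. The next lemma is a congruence version of the theorem of Haglund and Wise \cite{HW10}, and follows their strategy.

\begin{lem}\label{lem-cong}
Let $\fa$ be a nonzero proper ideal of $\CO$. For all large $j$, the group $W(\fa^j)$ embeds in a finitely generated right-angled Artin group.
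\end{lem}

\begin{proof}
Let $E\subset(-2,2)$ be the set of values $2B(\beta,\gamma)$ for roots of crossing walls. It is finite, since the finite subgroups of $W$ have bounded order. Let $F\subset[2,\infty)$ be the set of values $|2B(\beta,\gamma)|$ for distinct walls that do not cross and are not separated by a third wall. By Caprace's strong parallel wall theorem \cite{Ca06}, any two walls at sufficiently large distance are separated by a third, so $F$ is finite too. Take $j$ so large that distinct elements of $E\cup F\cup\{\pm2\}$ are incongruent modulo $\fa^j$.

Write $[\beta]$ for the class of a root in $V/\fa^jV$. Then $[\beta]\neq[-\beta]$, and roots of crossing walls have different classes, even up to sign. Form the right-angled Artin group with generators $y_{[\beta]}=y_{[-\beta]}^{-1}$, two of them being adjacent if they come from some pair of crossing walls. For $w=s_1\cdots s_n$ put $\beta_i=s_1\cdots s_{i-1}\alpha_{s_i}$ and
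\[\psi(w)=y_{[\beta_1]}\cdots y_{[\beta_n]}.\]
This is unchanged by braid moves and by cancelling $ss$. It is a homomorphism on $W(\fa^j)$, because that group fixes all classes.

Suppose the word $s_1\cdots s_n$ is reduced and nonempty, and $\psi(w)=1$. Then there are $i<l$ with $[\beta_l]=[-\beta_i]$ such that all letters in between are adjacent to $y_{[\beta_i]}$. So for $i<k\leq l$, the number $2B(\beta_i,\beta_k)$ is congruent to an element of $E\cup\{-2\}$, and the walls of $\beta_i$ and $\beta_l$ do not cross. Let $k>i$ be minimal such that the wall of $\beta_k$ does not cross that of $\beta_i$. By minimality, no wall separates these two. Also $B(\beta_i,\beta_k)>-1$, as both roots are inversions of one element. Hence $2B(\beta_i,\beta_k)\in F$, contrary to the choice of $j$.
\end{proof}

Let $R$ be the right-angled Artin group with a generator $x_r$ for every wall $r$, where $x_r$ and $x_{r'}$ commute if $r$ and $r'$ cross. The group $W$ acts on $R$ by permuting the walls. Define
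\[\varphi\colon A\to R\rtimes W,\qquad s\mapsto(x_s,s).\]
This respects the relation of an edge $e$: on both sides, the first coordinate is the product of the commuting generators $x_r$ over all reflections $r$ of $W_e$. We write $\varphi(g)=(\rho(g),\bar g)$.

\begin{lem}\label{lem-target}
There is a subgroup $W_0\leq W$ of finite index such that $R\rtimes W_0$ is normally poly-free.
\end{lem}

\begin{proof}
In any right-angled Artin group, killing a set of pairwise non-adjacent generators has free kernel. Indeed, these generators are the stable letters of a multiple HNN extension whose base group survives, so the kernel acts freely on the Bass--Serre tree. In particular, finitely generated right-angled Artin groups are normally poly-free. By Lemma \ref{lem-cong}, $W$ has a normal subgroup $W_0$ of finite index which is normally poly-free, hence torsion-free.

If $r$ and $r'$ are walls in the same $W_0$-orbit, then $rr'\in W_0$, so they do not cross. There are finitely many orbits. Killing them one at a time gives a $W_0$-invariant normal series of $R$ with free quotients.
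\end{proof}

We will use the normal form in $R$ \cite{Gr90}. A \emph{syllable} is a nontrivial power of a generator, and $|x|$ is the least number of syllables in a word for $x$. Two such shortest words differ by interchanges of neighbouring commuting syllables. Let $L(x)$ be the set of walls of the syllables that can be moved to the end. \emph{The walls in $L(x)$ cross pairwise.}

If $\Phi$ is a finite set of pairwise crossing walls, the coset $x\langle x_r:r\in\Phi\rangle$ has a unique shortest element $g$. Writing $x=g\prod_{r\in\Phi}x_r^{n_r}$, we have
\begin{equation}\label{eq-gate}
L(x)\cap\Phi=\{r:n_r\neq0\},\qquad |x|=|g|+|L(x)\cap\Phi|.
\end{equation}
The \emph{depth} of a syllable in a shortest word is the maximal length of a subsequence ending with it in which consecutive terms never have crossing walls. Let $\tau(x)$ be the sum of the depths. It does not depend on the shortest word, and deleting a final syllable does not change the other depths.

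\section{Two-dimensional Artin groups}

The aim of this section is to show that $\ker\varphi$ is free when $\Gamma$ is admissible. We begin with a criterion for freeness that is valid for any $\Gamma$.

Let $K\leq\ker\chi$ be a normal subgroup of $A$, and let $Q=A/K$. The elements of $Q$ are called \emph{chambers}. The cosets $q\langle s\rangle$ for $s\in S$ are \emph{panels}, and the cosets $v(q,e)=q\langle s,t\rangle$ for edges $e=\{s,t\}$ are \emph{residues}. Each coset is taken together with its type $s$ or $e$.

Let $v$ be a residue of type $e=\{s,t\}$, with label $m$. Let $\Lambda_v$ be the graph whose vertices are the panels of types $s$ and $t$ in $v$, with an edge $(q,e)$ joining $q\langle s\rangle$ to $q\langle t\rangle$ for every $q\in v$. Put $\Delta=sts\cdots$, with $m$ factors. For every $q\in v$, the $2m$ chambers
\[q,\ qs,\ qst,\ \dots,\ q\Delta,\ \dots,\ qts,\ qt\]
give a closed edge path in $\Lambda_v$. Let $Z_v$ be obtained by attaching a polygon along each of these paths.

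Suppose the residues are well-ordered. The edge $(q,e)$ is \emph{closing} if $e$ lies on a cycle of $\Gamma$ all of whose other edges $e'$ satisfy $v(q,e')<v(q,e)$. Let $C_v\subset\Lambda_v$ consist of all vertices and the closing edges.

A pair $(Z,C)$ consisting of a connected complex and a subgraph is \emph{free} if there are a connected graph $G\supset C$ and a map $Z\to G$ which is the identity on $C$ and an isomorphism on $\pi_1$. A free pair remains free if we enlarge $C$ by disjoint trees, each meeting $C$ in at most one vertex. To see this, attach copies of the trees to $G$ and use the homotopy extension property.

\begin{lem}\label{lem-crit}
We have $\pi_1(Z_v)\cong K\cap A_e$. If $(Z_v,C_v)$ is free for every residue $v$, then $K$ is free.
\end{lem}

\begin{proof}
For a fixed chamber $q$, its panels and the edges $(q,e)$ form a copy $\Gamma_q$ of $\Gamma$. Let $Y$ be the union of all panels, all $Z_v$, and a cone on each $\Gamma_q$. Let $X$ be the Cayley $2$-complex of $A$ divided by $K$. Every panel spans a line in $X$. Cone off these lines and push each edge of $X$ across its triangle. The result is a complex whose $1$-skeleton joins each chamber to its panels. We get the same complex from $Y$ by pushing each edge $(q,e)$ across its triangle in the cone. Hence $\pi_1(Y)\cong K$. The case of a single edge gives the first assertion.

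The non-closing edges of $\Gamma_q$ form a maximal forest. So we may replace the cone on $\Gamma_q$ by some edges joining up its components, together with one $2$-cell for each closing edge. That cell is attached along the closing edge and a path of edges from earlier residues.

Now replace every $Z_v$ by a graph $G_v\supset C_v$ as in the definition of a free pair. The $Z_v$ meet only in vertices, so this does not change $\pi_1$. We obtain a graph with one $2$-cell for each edge $c$ of each $C_v$. Its boundary runs once over $c$, and otherwise only over graphs $G_u$ with $u<v$. Since the residues are well-ordered, all these cells can be eliminated together with the closing edges.
\end{proof}

Until Corollary \ref{cor-labels}, we take $K=\ker\varphi$. Then $\rho(q)$ and $\bar q$ are defined for chambers. For $v=v(q,e)$ with label $m$, let $\Phi_v$ be the set of the $m$ reflections of $\bar qW_e\bar q^{-1}$. They cross pairwise, and $\rho(v)$ lies in a single coset of $\langle x_r:r\in\Phi_v\rangle$. Let $g_v$ be the shortest element of this coset. As in \eqref{eq-gate}, every $q\in v$ has \emph{coordinates} $(n_r)_{r\in\Phi_v}$, whose support is $\supp_v(q)=L(\rho(q))\cap\Phi_v$.

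The \emph{wall} of a panel $\pi=q\langle s\rangle$ is $r_\pi=\bar qs\bar q^{-1}$. On $\pi$ the coordinate at $r_\pi$ takes every integer value once, and the other coordinates are constant. Let $\supp_v(\pi)\subset\Phi_v\setminus\{r_\pi\}$ be the support of these other coordinates. Right multiplication by $\Delta$ adds $1$ to all coordinates and takes each panel to a panel with the same wall. So $\langle\Delta\rangle$ acts freely on $Z_v$, and
\begin{equation}\label{eq-shift}
\pi'=\pi\Delta^k,\ k\neq0\quad\Longrightarrow\quad r_\pi=r_{\pi'}\ \text{ and }\ \supp_v(\pi)\cup\supp_v(\pi')=\Phi_v\setminus\{r_\pi\}.
\end{equation}

The following lemma supplies the free pairs.

\begin{lem}\label{lem-local}
Let $C\subset\Lambda_v$ be a subgraph containing all vertices. Let $\Pi$ be a set of vertices, no two of which differ by a nonzero power of $\Delta$. If all other vertices have valence at most one in $C$, then $(Z_v,C)$ is free.
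\end{lem}

\begin{proof}
The graph $C$ is obtained from its full subgraph $C'$ on $\Pi$ by adding trees, each meeting $C'$ in at most one vertex. So it suffices to treat $C'$, which embeds in $\Lambda_v/\langle\Delta\rangle$.

For a chamber $q$ and $\pi=q\langle t\rangle$, let $\delta(q,\pi)$ be the path from $\pi$ to $\pi\Delta$ along the $m$ edges $q,qs,qst,\dots$. Define it symmetrically for panels of type $s$. The boundary of the polygon at $q$ is $\delta(q,\pi)\delta(qt,\pi)^{-1}$. Therefore the homotopy class of $\delta(q,\pi)$ in $Z_v$ depends only on $\pi$.

In $Z_v/\langle\Delta\rangle$ these paths become loops $\delta_\pi$, and rotating $\delta(q,\pi)$ by one step gives $\delta(qs,q\langle s\rangle)$. So every edge from $\pi$ to $\pi'$ conjugates $\delta_\pi$ to $\delta_{\pi'}$. Thus these loops define a central element $\delta$, which maps to a generator of the deck group, and
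\[\pi_1(Z_v/\langle\Delta\rangle)=\pi_1(Z_v)\times\langle\delta\rangle .\]
Let $T$ be obtained from $\Lambda_v/\langle\Delta\rangle$ by attaching one \emph{face} along each loop $\delta(q,\pi)$, taken up to rotation. It follows that the projection of $\Lambda_v$ extends to a map $Z_v\to T$ which is an isomorphism on $\pi_1$.

The $m$ edges of a face are distinct, as their values of $\chi$ are distinct modulo $m$. Hence every edge of $T$ lies on exactly two faces, which traverse it in opposite directions. Consider the dual graph whose vertices are the faces and whose edges are the edges of $T$ outside $C'$. It is locally finite, and we claim that its components are infinite. The infinite cyclic cover defines a homomorphism $H_1(\Lambda_v/\langle\Delta\rangle)\to\BZ$. It takes the value $1$ on the boundary of each face, and it vanishes on cycles in $C'$, since $C'$ lifts. For a finite component $\Omega$, the sum of the boundaries of its faces would be a cycle in $C'$ with value $|\Omega|\neq0$. This proves the claim.

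Choose a maximal family of disjoint rays in the dual graph. By K\"onig's lemma the components of its complement are finite, so each is adjacent to a ray. Orient the rays outwards. Join each complementary component to a ray by one edge, and orient this edge and a spanning tree of the component towards the ray. Every face now has one outgoing edge, and there are no oriented cycles or infinite backward paths. So all faces can be eliminated together with their outgoing edges. This gives a retraction of $T$ onto a graph containing $C'$, which is an isomorphism on $\pi_1$.
\end{proof}

We next need some information on walls. Let $e=\{s,t\}$ have label $m$, and let $\theta=\pi/m$. The set $\Phi_e$ of reflections of $W_e$ has positive roots
\[\beta_k=\frac{\sin (k\theta)\,\alpha_s+\sin((k-1)\theta)\,\alpha_t}{\sin\theta},\qquad 1\leq k\leq m,\]
listed in the cyclic order of their walls. We call the walls other than $s$ and $t$ \emph{inner}. Each coefficient of an inner root is $1$ or at least $\sqrt2$, and both are $1$ only if $m=3$. If $\beta=x\alpha_s+y\alpha_t$ and $u\in S\setminus e$, then
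\begin{equation}\label{eq-cross}
B(\beta,\alpha_u)=-xc_{su}-yc_{tu}.
\end{equation}
In particular, \emph{if an inner wall of $e$ crosses $u$, then $u$ is adjacent to $s$ and $t$, and one of these two edges has label $2$.}

Given a set $D$ of walls, call $e$ \emph{heavy} if $|D\cap\Phi_e|>m/2$.

\begin{lem}\label{lem-heavy}
Let $\Gamma$ be admissible, let $D$ be a set of pairwise crossing walls, and let $\gamma$ be a cycle of heavy edges. Then one of the following holds.
\begin{itemize}
\item[(a)] Every edge $e$ of $\gamma$ has label $3$ and $D\cap\Phi_e=e$.
\item[(b)] The cycle is a triangle with labels $2,3,9$, and $D$ contains exactly $2,2,5$ walls of these edges respectively. The five walls are consecutive, and the endpoints of the edge labelled $9$ are among the middle three.
\end{itemize}
\end{lem}

\begin{proof}
A heavy edge with no inner wall in $D$ has label at most $3$ and both endpoints in $D$. If all edges of $\gamma$ are of this kind, then $\gamma$ lies in a clique, and (ii) gives (a). So assume that an edge $e=\{s,t\}$ of $\gamma$ has an inner wall in $D$, with root $x\alpha_s+y\alpha_t$.

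\emph{We first show that $\gamma$ is a triangle.} By (i) we have $c_{su}+c_{tu}\geq1/2$ for all $u\notin e$. So by \eqref{eq-cross}, inner roots of disjoint edges have inner product at most $-1$. Hence the edges of $\gamma$ disjoint from $e$ have no inner wall in $D$.

If $\gamma$ is not a triangle, all its vertices outside $e$ therefore lie in $D$. They are pairwise adjacent, and each is joined to $s$ or $t$ by an edge labelled $2$. By (i) there are just two of them, $u$ and $w$, and we may name them so that $m_{su}=m_{tw}=2$ and $m_{uw}=3$. Again by (i), $m_{tu},m_{sw}\geq9$. Now \eqref{eq-cross} gives $x,y<1/\cos(\pi/9)<\sqrt2$, so $m_{st}=3$. The cycle $s,t,w,u$ lies in a clique and has labels $3,2,3,2$, contradicting (ii). So $\gamma$ is a triangle $\{s,t,u\}$.

\emph{Suppose that $\gamma$ has no label $2$.} An inner wall of an edge does not cross the opposite vertex. So $u\notin D$, the other two edges have inner walls in $D$, and $s,t\notin D$. Thus $D$ contains two inner walls of $e$ and an inner wall of $\{t,u\}$, with root $\beta'$ say.

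Let $\beta$ be an inner root of $e$. For $y'\geq0$ and $z'\geq1$, \eqref{eq-cross} gives
\[B(\beta,\alpha_t)\leq0\quad\Longrightarrow\quad B(\beta,\,y'\alpha_t+z'\alpha_u)\leq-1.\]
Both $\beta'$ and $t\beta'$ have the form $y'\alpha_t+z'\alpha_u$. So if the walls of $\beta$ and $\beta'$ cross, then $B(\beta,\alpha_t)>0$. Applying the implication to $t\beta$ and $t\beta'$, we see that $t\beta$ is not inner, so $t\beta=\alpha_s$. Hence only one inner wall of $e$ crosses that of $\beta'$, a contradiction.

\emph{Suppose that $\gamma$ has a label $2$.} Rename the vertices so that $m_{su}=2$ and $m_{st}\geq m_{tu}\geq3$. Then $s,u\in D$. The roots of $sts$ and $utu$ have inner product
\begin{equation}\label{eq-two}
1-2c_{st}^2-2c_{tu}^2\leq-1,
\end{equation}
since either $m_{tu}\geq4$, or $m_{tu}=3$ and $m_{st}\geq9$.

If $m_{tu}\geq4$, then by \eqref{eq-cross} only the walls $s,t,sts$ of $\{s,t\}$ cross $u$. Heaviness gives $sts\in D$, and likewise $utu\in D$, contradicting \eqref{eq-two}. So $m_{tu}=3$ and $m=m_{st}\geq9$. A wall of $\{s,t\}$ now crosses $u$ exactly when its $\alpha_t$-coefficient is less than $2$. These are the walls of $\beta_{m-1},\beta_m,\beta_1,\beta_2,\beta_3$. Hence $m=9$ and all five lie in $D$. By \eqref{eq-two}, $utu\notin D$. This is (b).
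\end{proof}

\begin{prop}\label{prop-free}
If $\Gamma$ is admissible, the residues can be well-ordered so that all pairs $(Z_v,C_v)$ are free. In particular, $\ker\varphi$ is free.
\end{prop}

\begin{proof}
For a residue $v$ with label $m$, put $h(v)=|g_v|+m/2$. Order the residues lexicographically by $(h(v),m,\tau(g_v))$, and break the remaining ties by any well-order. By \eqref{eq-gate}, for $q\in v$ we have
\[h(v)=|\rho(q)|-\bigl(|\supp_v(q)|-m/2\bigr).\]
Fix $v$, and call $q\in v$ closing if its edge lies in $C_v$. Call it \emph{exceptional} if it is closing and $|\supp_v(q)|>m/2$. In that case, $v$ is the last residue along a cycle $\gamma$ at $q$. The formula shows that all edges of $\gamma$ are heavy for $D=\bar q^{-1}L(\rho(q))\bar q$, so Lemma \ref{lem-heavy} applies. In case (b), the last residue is the one with label $9$. Hence either $m=3$ and we are in case (a), or $m=9$ and we are in case (b).

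Let $\Pi$ be the set of vertices $\pi$ of $\Lambda_v$ containing a closing chamber whose coordinate at $r_\pi$ is nonzero. Every other vertex has valence at most one in $C_v$. By Lemma \ref{lem-local} and \eqref{eq-shift}, it suffices to show that the supports of two panels of $\Pi$ with the same wall never cover the other $m-1$ walls. If $\pi$ belongs to $\Pi$ because of a chamber that is not exceptional, then $|\supp_v(\pi)|\leq m/2-1$. This settles the case $m\neq3,9$.

Let $m=9$. The support of $\pi\in\Pi$ has at most three elements, or else it has four and contains both neighbours of $r_\pi$ in the cyclic order. Two such sets cannot cover eight walls.

Let $m=3$. A chamber that is not exceptional contributes only panels with empty support. An exceptional chamber $q$ has support $\Phi_v\setminus\{c\}$ for some wall $c$. It is enough to show that $c$ does not depend on $q$. For then $c$ lies in the support of no panel of $\Pi$, and the panels of $\Pi$ with wall $c$ have empty support.

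For $r\in\Phi_v$, let $d(r)$ be the depth of the final syllable of $g_vx_r$. Let $\{s,t\}$ be the type of $v$, and let $\{s,u\}$ be the other edge of $\gamma$ at $s$, with residue $v'<v$ at $q$. We use the same letters for the conjugates of $s,t,u$ by $\bar q$. Then $c=sts$, and $g_v$ has a final syllable with wall $u$, of depth $d_u$ say. By (a), the elements $g_v$ and $g_{v'}$ arise from $\rho(q)$ by deleting the final syllables with walls $s,t$ and $s,u$ respectively. The two residues have the same $h$ and the same label, so
\[0\leq\tau(g_v)-\tau(g_{v'})=d_u-d(t).\]
We have $m_{su}=3$, and $m_{tu}\neq2$ by (i), so $c$ does not cross $u$. Therefore $d(c)>d_u\geq d(t)$. Symmetrically, $d(c)>d(s)$. So $c$ is the unique wall of $\Phi_v$ at which $d$ is largest, and this does not depend on $q$.

The last assertion follows from Lemma \ref{lem-crit}.
\end{proof}

\begin{cor}\label{cor-labels}
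Let $\Gamma$ be admissible, and let $\Gamma^+$ be obtained by replacing each label by a multiple. Then the natural map $A_{\Gamma^+}\to A_\Gamma$ has free kernel.
\end{cor}

\begin{proof}
We apply Lemma \ref{lem-crit} to $\Gamma^+$ with $Q=A_\Gamma$. Each residue $\tilde v$ in $A_\Gamma$ lies over a residue $v$ in $A_\Gamma/\ker\varphi$. Order the $\tilde v$ first by their images, as in Proposition \ref{prop-free}, and then by any well-order on each fibre.

The graph $\Lambda_{\tilde v}$ is the $1$-skeleton of the universal cover of $Z_v$, and $C_{\tilde v}$ is the preimage of $C_v$. Since $(Z_v,C_v)$ is free, the components of $C_v$ are $\pi_1$-injective, so $C_{\tilde v}$ is a forest. The group $\pi_1(Z_{\tilde v})$ lies in the kernel of $\chi$ on a dihedral Artin group, so it is free. Hence $(Z_{\tilde v},C_{\tilde v})$ is free.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $W_0$ as in Lemma \ref{lem-target}. Its preimage in $A_\Gamma$ has finite index and contains $P$. It maps to $R\rtimes W_0$, and the kernel is free by Proposition \ref{prop-free}. So this preimage is normally poly-free.

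A cycle violating (ii) has consecutive labels $2,2$ or $2,3$, and these span a triangle. So a graph with no triangle $(2,2,n)$ or $(2,3,n)$ is admissible. The triangles $(2,3,n)$ with $n\geq9$ are admissible by definition.
\end{proof}

\section{Artin groups in general}

In this section $\Gamma$ is arbitrary. The obstruction to poly-freeness comes from the kernel of $\chi$, as it does for spherical Artin groups in \cite{MR06} and for triangles in \cite{WY23}.

\begin{lem}\label{lem-nec}
If $\Gamma$ has at least two vertices and no cut divisible by an integer $d\geq2$, then $\ker\chi$ is nontrivial, finitely generated, and has finite abelianization.
\end{lem}

\begin{proof}
Nontriviality is clear, and $\Gamma$ is connected by the hypothesis. Let $M$ be generated by the finitely generated groups $M_e=A_e\cap\ker\chi$. By connectedness, $M$ contains $st^{-1}$ and $s^{-1}t$ for all $s,t\in S$. Since $M_e$ is normalized by the endpoints of $e$, it follows that $M$ is normal. Hence $M=\ker\chi$.

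Suppose $\operatorname{Hom}(M,\BC)\neq0$, and fix $s_0\in S$. This space has finite dimension, so there are $f\neq0$ in it and $\lambda\in\BC^*$ with $f(s_0gs_0^{-1})=\lambda f(g)$ for all $g\in M$. Then $A=M\rtimes\langle s_0\rangle$ acts on $\BC$, with $gs_0^n$ acting by $x\mapsto\lambda^nx+f(g)$. A generator $s$ acts by $x\mapsto\lambda x+b_s$. The $b_s$ are not all equal, because $M$ acts nontrivially. The relation of an edge $\{s,t\}$ reads
\[(b_s-b_t)\sum_{i=0}^{m_{st}-1}(-\lambda)^i=0 .\]
Some edge has $b_s\neq b_t$, so $-\lambda$ is a root of unity of some order $d\geq2$. Moreover $d$ divides the label of every such edge. Thus $\{s:b_s=b_{s_0}\}$ and its complement form a cut divisible by $d$, a contradiction.
\end{proof}

The next proposition takes us from the pure subgroup to the whole group. Call two adjacent vertices $a,b$ \emph{twins} if $m_{as}=m_{bs}$ for every other vertex $s$.

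\begin{prop}\label{prop-twins}
Let $a,b$ be twins such that $m_{ab}$ is a prime power, and let $\Gamma'$ be obtained by deleting $a$. If $A_{\Gamma'}$ and the pure subgroup $P$ of $A_\Gamma$ are poly-free, then so is $A_\Gamma$.
\end{prop}

\begin{proof}
Identifying $a$ with $b$ gives a quotient map $A_\Gamma\to A_{\Gamma'}$. It suffices to show that its kernel $K$ is poly-free.

The generalized Burau representation \cite{Sq88} is the action of $A_\Gamma$ on $V\otimes_\CO\CO[z^{\pm1}]$ given by
\[s\cdot\xi=\xi-f_s(\xi)\alpha_s,\qquad f_s(\alpha_s)=1+z^2,\qquad f_s(\alpha_t)=-2zc_{st}\quad(t\neq s).\]
At $z=1$ it is the action of $W$ on $V$. Put $z_0=-e^{i\pi/m_{ab}}$, so that $1+z_0^2=-2z_0c_{ab}$. At $z=z_0$ we have $f_a=f_b$, and every $f_s$ vanishes on $\eta=\alpha_a-\alpha_b$. So in this specialization $\eta$ is fixed, and $a$ and $b$ act in the same way on $V/\CO\eta$. Thus $K$ acts trivially on both $\CO\eta$ and $V/\CO\eta$.

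For $j\geq1$, consider $V\otimes_\CO\CO[z^{\pm1}]/(z-z_0)^j$. This is a free abelian group of finite rank, filtered by $j$ copies of the specialization at $z_0$. So $K$ acts on it by unitriangular integer matrices in a suitable basis. If $K_j$ is the kernel of this action of $K$, then $K/K_j$ is poly-$\BZ$.

Setting $z=1$ shows that the image of $K_j$ in $W$ lies in $W(\fa^j)$, where $\fa=(1-z_0)$. Since $m_{ab}$ is a prime power, $z_0\neq1$ is a root of unity of prime power order. Hence $\fa$ is a nonzero proper ideal. By Lemma \ref{lem-cong}, the image of $K_j$ in $W$ is poly-free for large $j$. The group $K_j\cap P$ is poly-free by assumption. So $K_j$ is poly-free, and therefore so is $K$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (1) is Lemma \ref{lem-nec}, applied to full subgraphs.

For (2), choose a cut of $\Gamma$ divisible by some $d\geq3$. Then cut each part in the same way, and continue until only single vertices remain. After passing to divisors, we may assume that each $d$ is an odd prime or $4$. Let $\Gamma^*$ be the complete graph on $S$ in which $\{s,t\}$ is labelled by the $d$ of the cut that separates $s$ from $t$.

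We show by induction on $|S|$ that every graph $\Gamma^*$ built from a recursive partition in this way has poly-free Artin group. This is clear for one vertex. Otherwise, some cut in the process splits a set $\{a,b\}$ with two elements. Then $a$ and $b$ are twins in $\Gamma^*$ with prime power label, and deleting $a$ leaves a graph of the same kind. All labels of $\Gamma^*$ are at least $3$, so its pure subgroup is poly-free by Theorem B. Proposition \ref{prop-twins} completes the induction.

Now let $\Gamma^+$ be obtained from $\Gamma$ by adding all missing edges, with their labels in $\Gamma^*$. The labels of $\Gamma^+$ are multiples of those of $\Gamma^*$, so $A_{\Gamma^+}$ is poly-free by Corollary \ref{cor-labels}. Adding one edge to a graph induces a map of Artin groups with free kernel \cite[Lemma 3.1]{Wu19}. Hence $A_\Gamma$ is poly-free.

Finally, if no label is congruent to $2$ modulo $4$, then a cut divisible by $2$ is divisible by $4$. So the conditions in (1) and (2) agree.
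\end{proof}

\begin{proof}[Proof of Theorem C]
All four properties pass to subgroups. For the converse we follow the proof of \cite[Proposition 2.9]{Wu19}, by induction on the number of odd components. If $\Gamma$ is not a block, choose odd components $O$ and $O'$ with no edge between them. Then
\[A_\Gamma=A_{S\setminus O}\ast_{A_{S\setminus(O\cup O')}}A_{S\setminus O'} .\]
Edges leaving an odd component have even labels, so killing $O$ or $O'$ defines a retraction. The resulting map $A_\Gamma\to A_{S\setminus O}\times A_{S\setminus O'}$ is injective on both factors of the amalgam. Its kernel acts freely on the Bass--Serre tree, so it is free. The blocks of the two smaller graphs are blocks of $\Gamma$, and the first assertion follows.

Suppose now that every block is a join as in the statement, and that $\Gamma$ satisfies the condition on cuts in Theorem A(1). The Artin group of each block is a direct product of dihedral Artin groups and of groups that are poly-free by Theorem A. So $A_\Gamma$ is poly-free. The other implications hold for every Artin group. Lastly, the cliques of an even graph of FC-type are joins of vertices and edges along edges labelled $2$ \cite[Lemma 2.4]{Wu19}.
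\end{proof}

\end{document}
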